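# The Mirror Principle via Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the mirror theorem of Lian, Liu and Yau for balloon manifolds, with arbitrary multiplicative classes and Euler data, and with no convexity assumption on the manifold. The only geometric step is one torus localization on the space of one-pointed stable maps. The same method gives the toric mirror formula.

## 1. Introduction

Let $X$ be a projective manifold and $V=V^+\oplus V^-$ the sum of a convex and a concave bundle. (That is, $H^1(\mathbf P^1,h^*V^+)=0=H^0(\mathbf P^1,h^*V^-)$ for all nonconstant $h:\mathbf P^1\to X$.) On the space $M_{0,k}(d,X)$ of genus $0$ stable maps $(C,h)$ of degree $d\ne0$, we get a bundle $V_d$ with fiber $H^0(C,h^*V^+)\oplus H^1(C,h^*V^-)$. For a multiplicative class $b$, one wants to know
$$K_d=\int_{[M_{0,0}(d,X)]^{vir}}b(V_d),\qquad \Phi(t)=\sum K_d\,e^{d\cdot t}.$$
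These numbers can be read off from a cohomology-valued series $A(t)$. The main result of *Mirror Principle III* [14, Theorem 4.7 and Corollary 4.8] computes this series on a balloon manifold:
$$A(t+g)=e^{f/\alpha}B(t).$$
Here $B$ is the termwise product of suitable Euler data with a series independent of $V$ and $b$. We reprove this result. The precise statement is Theorem 2.2, which also spells out two hypotheses that [14] inherits from [13].

The original proof uses the graph space of $X$, a splitting formula for its virtual class, a map to a linear sigma model, and functorial localization. These yield a quadratic polynomiality condition on $A$. Theorems from [13] on uniqueness and mirror transformations then finish the argument.

Givental [7,8] and Ciocan-Fontanine–Kim [3] also obtain polynomiality from graph spaces. Other proofs of mirror formulas use relative invariants [6], Lagrangian cones and quantum Riemann–Roch [1,4,5], or shift operators built from $X$-bundles over $\mathbf P^1$ [11]. These methods reach cases outside our scope, but to our knowledge they have not been applied to general Euler data.

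We use none of these constructions. The quadratic condition is replaced by the following one: *at each fixed point, the logarithm of the series has at most a simple pole at $\alpha=0$.* For $A$, this comes from the localization that also gives the residues at the other poles. Mirror transformations visibly preserve it. Uniqueness then reduces to the fact that a polynomial vanishing at infinity is zero.

Several ingredients are known.

- The residue recursion, and the plan of proving a mirror theorem through uniqueness, are Givental's [7,8].
- The exponential behavior at $\alpha=0$ appears in Givental [9], in Zinger's regularity property [18], and in Brown's characterization of the cone [1].
- Polynomiality at a single fixed point is used in [3, Lemma 7.7.1].
- For $b=1$, formula (3.2) below is a case of Milanov's [16, Theorem 1.1]. He obtains it by resumming the localization formula with Abel's identity, and uses it to prove convergence.
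- Cavenaghi–Katzarkov–Kontsevich [2, §2.3.2] treat the quintic starting from the sum over trees, by an argument related to [7, §12].

What we add is the elementary Lemma 4.2, which identifies the logarithmic condition with polynomiality at one fixed point. It lets us treat all Euler data, general Euler series and the toric series, with no integral representation or asymptotic analysis.

### 1.1. Outline

Section 2 fixes notation and states the theorem. Section 3 contains the localization. Section 4, which is algebra with rational functions, completes the proof. In section 5 we recover the explicit formulas of [14] for the Euler class, the Chern polynomial and toric manifolds.

## 2. Set-up

Basic references: for localization on stable map moduli we use [10,12], and for its form on balloon manifolds, [15]. No result of [13,14] is used in the proofs.

Throughout, $X$ is a *balloon manifold*. This means that a torus $T$ acts on $X$ with finitely many fixed points, and that the weights of $T_pX$ are pairwise linearly independent at each fixed point $p$. Each such weight $\lambda$ is the tangent weight of a unique invariant $\mathbf P^1$, the *balloon* $pq$. Its tangent weight at the other end $q$ is $-\lambda$. All bundles and classes are equivariant, and $e_T$ is the Euler class.

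*Notations:*

(i) $\mathbf k$ is the fraction field of $A_T^*(pt)$, enlarged by the coefficients of $b$ if necessary. A localized class $\omega$ depending on $\alpha$ is the list of its restrictions $\omega(p)\in\mathbf k(\alpha)$. We have $\int_X\omega=\sum_p\omega(p)/\epsilon_p$, where $\epsilon_p=e_T(T_pX)$. A bar denotes $\alpha\mapsto-\alpha$. Poles are taken in an algebraic closure of $\mathbf k$.

(ii) $H=(H_1,\dots,H_m)$ are the hyperplane classes of an equivariant embedding in a product of projective spaces, chosen to give a basis of $A^1(X)$. A curve class $d$ is identified with the vector $\langle H,d\rangle$. Degrees run over a fixed semigroup $\mathcal S\subset\mathbf Z_{\ge0}^m$ of integral classes, containing all those that are nonnegative on the nef cone. (The largest choice is used in [14], the smallest in [13].) We write $r\preceq d$ if $r$ and $d-r$ lie in $\mathcal S$.

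(iii) $\Sigma_p$ is the set of all $w=\lambda/\delta$, with $\lambda$ a weight of $T_pX$ and $\delta$ a positive integer. Given $p$, such a $w$ determines $\lambda$, $\delta$ and the balloon $pq$. With $d_w=\delta[pq]$, we have
$$H(p)-H(q)=d_w\,w,\qquad w\notin\Sigma_q.\tag{2.1}$$
Let $F_w\in M_{0,1}(d_w,X)$ be the invariant $\delta$-fold cover of $pq$, marked over $p$. Let $N_w$ be its virtual normal space, and $b_w$ the value of $b(V_{d_w})$ at $F_w$.

(iv) A *series* is an expression $B(t)=e^{-H\cdot t/\alpha}\sum_dB_de^{d\cdot t}$ with $B_0$ invertible and independent of $\alpha$. We put
$$B^p=\sum_d\frac{B_d(p)}{B_0(p)}\,e^{d\cdot t}.$$
Statements about poles, residues and $\deg_\alpha$ are meant coefficientwise.

(v) The class $\Omega=b(V^+)/b(V^-)$ is assumed defined and invertible. The series $A$ has coefficients
$$A_0=\Omega,\qquad A_d=ev_*\left(\frac{b(V_d)\cap[M_{0,1}(d,X)]^{vir}}{\alpha(\alpha+\psi)}\right),$$
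where $\psi$ is the cotangent class at the marked point. For $b=1$ this series is denoted by $\mathbf 1(t)$.

(vi) A class *has order $n$* if its expansion at $\alpha=\infty$ has the form
$$\alpha^n\big(a+(a'+a''\cdot H)\alpha^{-1}+\cdots\big)$$
with $a,a',a_i''\in\mathbf k$, possibly zero. Orders add under multiplication.

**Definition 2.1** ([14]). *Euler data* are polynomials $P_d\in\mathbf k[\kappa_1,\dots,\kappa_m,\alpha]$, $d\neq0$, such that, with the convention $P_0(H,\alpha)=\Omega$,
$$\Omega\cdot P_d(H+r\alpha,\alpha)=P_r(H,-\alpha)\,P_{d-r}(H,\alpha),\qquad r\preceq d.\tag{2.2}$$
A series $B$ is an *Euler series* if for every $d$
$$\sum_{r\preceq d}\int_XB_0^{-1}\,\bar B_r\,B_{d-r}\,e^{(H+r\alpha)\cdot\zeta}\in\mathbf k[\alpha][[\zeta]].\tag{2.3}$$
Two series $B,B'$ are *linked* if $(B_d-B'_d)(p)$ is regular at $\alpha=\lambda/\delta$ whenever $d=\delta[pq]\ne0$. Here $pq$ is a balloon with weight $\lambda$ at $p$, and $\delta$ may be fractional if $[pq]$ is not primitive.

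In [14], $P_d$ is a class on a product of projective spaces with hyperplane classes $\kappa$. Any polynomials representing these classes satisfy (2.2).

### 2.1. The theorem

**Theorem 2.2.** *Let $P$ be Euler data such that*
$$P_{d_w}(H(p),w)=b_w\quad\text{for all }p\text{ and }w\in\Sigma_p,\tag{2.4}$$
*and such that*

$(*)$ *$\Omega^{-1}P_d(H,\alpha)$ has order $\langle c_1(X),d\rangle$ for all $d$.*

*Let $O$ be a series with $O_0=1$, and let $B$ be the series with $B_d=P_d(H,\alpha)\,O_d$. Assume either*

(a) *$O=\mathbf 1$; or*

(b) *$O$ is an Euler series linked to $\mathbf 1$, conditions* (V) *and* (P) *below hold, and*

$(**)$ *$O_d$ has order $-\langle c_1(X),d\rangle$ for all $d$.*

*Then there are $f\in\mathbf k[\alpha][[e^t]]$ and $g\in\mathbf k[[e^t]]^m$, without constant terms, such that*
$$A(t+g)=e^{f/\alpha}B(t).\tag{2.5}$$

Case (a) is Corollary 4.8 of [14], freed from the assumption that $H$ separates the fixed points. Case (b) is Theorem 4.7 of [14], with the following two hypotheses of its proof written out.

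(V) For some Kähler class $H\cdot\xi$, the moment images $H(p)\cdot\xi$ of the fixed points are distinct, and the line through the two ends of a balloon contains no third image.

(P) Every pole of $B_d(p)$ is a complex multiple of a weight of $T_pX$.

The standing assumption of [13,14] is that $H$ separates the fixed points. In [13, §2.3] this is identified with the assumption that the fixed points map injectively to vertices of the moment polytope. We take it in the latter form, which implies (V).

Condition (P) is not repeated in the statement of [14, Theorem 4.7]. It is, however, a hypothesis of [14, Theorem 4.4], from which that theorem is deduced, and it is necessary for (2.5).

We make no claim about a general $O$ without (V) and (P). Both are automatic on a toric manifold (Remark 4.7), and case (a) needs neither.

## 3. Localization on Stable Map Moduli

**Definition 3.1.** A series $B$ is *tame*, of *type* $c=(c_{p,w})$ with $c_{p,w}\in\mathbf k$, if the following hold at every fixed point $p$.

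(L) $\alpha\log B^p$ is regular at $\alpha=0$.

(R) The nonzero poles of $B^p$ are simple and lie in $\Sigma_p$, and for $w\in\Sigma_p$,
$$\operatorname{Res}_{\alpha=w}B^p=c_{p,w}\,e^{d_w\cdot t}\,B^q|_{\alpha=w}.$$

The right hand side makes sense because $w\notin\Sigma_q$.

**Theorem 3.2.** *The series $A$ satisfies $\deg_\alpha(A^p-1)\le-2$, and it is tame of type*
$$c_{p,w}=\frac{b_w}{\Omega(p)}\,c^0_{p,w},\qquad c^0_{p,w}=\frac{\epsilon_p}{\lambda\,e_T(N_w)}.$$
*In particular $\mathbf 1$ is tame of type $c^0$.*

Proof: We recall the localization formula [10,12,15]. On each component of its domain, a $T$-fixed stable map is either constant or a cover of a balloon, totally ramified over the two ends. Each component $F$ of the fixed locus is a finite quotient of a product of spaces $\overline M_{0,k}$. Its virtual normal bundle $N_F$ is the moving part of
$$H^0(h^*TX)-H^1(h^*TX)+\mathrm{Def}-\mathrm{Aut},$$
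where the last two terms are the deformations and infinitesimal automorphisms of the pointed curve. The virtual integral of a class $\omega$ is $\sum_F\int_F\omega/e_T(N_F)$.

Hence, summing over the $F$ of all degrees $d\neq0$ that are marked over $p$,
$$A^p=1+\sum_F\int_F\frac{\mu_F}{\alpha(\alpha+\psi)},\qquad \mu_F=e^{d\cdot t}\,\frac{\epsilon_p}{\Omega(p)}\,\frac{b(V_d)}{e_T(N_F)}.$$
This gives the degree bound.

Suppose that $C$ consists of nonconstant pieces $C_1,\dots,C_n$, joined over a fixed point $q$ at a node or along a contracted tree. For any bundle $E$ on $X$, normalization gives an exact sequence
$$0\to H^0(C,h^*E)\to\bigoplus H^0(C_i,h^*E)\to E_q^{\,n-1}\to H^1(C,h^*E)\to\bigoplus H^1(C_i,h^*E)\to0.$$
Take $E=V^+,V^-,TX$. We find that joining the pieces multiplies the product of their classes $b(V_d)/e_T(N_F)$ by $(\epsilon_q/\Omega(q))^{n-1}$, apart from the change in $\mathrm{Def}-\mathrm{Aut}$. There are now two kinds of $F$.

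*The marked point lies on a cover $F_w$.* Then $\psi=-w$. Denote the sum of $\int_F\mu_F$ over these $F$ by $wR_w$. Either $F=F_w$, a point with $\delta$ automorphisms, or $F=F_w\times F'$ with $F'$ an arbitrary component marked over $q$.

In the second case $e_T(N_F)$ gains the factor $-w-\psi'$ from smoothing the node. It also gains the factor $-w$, because the automorphism of the cover's domain that moves the point of attachment is lost. Thus $\mu_F=\mu_{F_w}\mu_{F'}/\big(w(w+\psi')\big)$. Summing gives $wR_w=\delta^{-1}\mu_{F_w}A^q|_{\alpha=w}$, that is,
$$R_w=c_{p,w}\,e^{d_w\cdot t}A^q|_{\alpha=w}.$$

*The marked point lies on a contracted tree.* To this tree are attached $n\ge2$ unordered maps of the first kind, lying in components $F_i$ that begin with covers $F_{w_i}$. The tree varies in $\overline M_{0,n+1}$, and $\mu_F=\prod_i\mu_{F_i}/(w_i-\psi_i)$. We use the standard integral [12]
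$$\int_{\overline M_{0,n+1}}\prod_{i=0}^n\frac1{w_i-\psi_i}=\frac1{w_0\cdots w_n}\Big(\sum_{i=0}^n\frac1{w_i}\Big)^{n-2}$$
with $w_0=-\alpha$. Writing $s=-1/\alpha$ and $Y=\sum_{i=1}^n1/w_i$, we obtain
$$A^p=\sum_{n\ge0}\frac1{n!}\sum_{w_1,\dots,w_n\in\Sigma_p}R_{w_1}\cdots R_{w_n}\;s^2(s+Y)^{n-2}.\tag{3.1}$$
Indeed, the term $n=0$ is $1$, and the term $n=1$ is $\sum_w wR_w/\big(\alpha(\alpha-w)\big)$, the contribution of the first kind.

Let $\theta(\tau)=\sum_wR_we^{\tau/w}$, and let $u\in\mathbf k[[e^t]]$ be the solution of $u=\theta(u)$ without constant term. Lagrange's formula [17, §7.32] states that
$$\phi(u)=\phi(0)+\sum_{n\ge1}\frac1{n!}\,\partial_\tau^{\,n-1}\big(\phi'\theta^n\big)\big|_{\tau=0}.$$
For $\phi=e^{s\tau}$ it reads
$$e^{su}=\sum_{n\ge0}\frac1{n!}\sum R_{w_1}\cdots R_{w_n}\,s(s+Y)^{n-1}.$$
In (3.1) write $s^2(s+Y)^{n-2}=s(s+Y)^{n-1}-sY(s+Y)^{n-2}$. The first part sums to $e^{su}$. In the second, symmetry lets us replace the factor $Y$ by $n/w_1$. The same identity, with $s+1/w_1$ in place of $s$, then sums this part to $-\sum_w\frac{sR_w}{sw+1}e^{(s+1/w)u}$. Therefore
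$$A^p=e^{-u/\alpha}\Big(1+\sum_{w\in\Sigma_p}\frac{R_w\,e^{u/w}}{\alpha-w}\Big).\tag{3.2}$$
The bracket is regular at $\alpha=0$, which gives (L). The residue of $A^p$ at $w$ is $R_w$, which gives (R). $\square$

## 4. Linking

### 4.1. The mirror transformation

**Theorem 4.1.** *Let $B$ be tame of the same type as $A$, with $B_0=\Omega$. If every $\Omega^{-1}B_d$ has order $0$, then (2.5) holds.*

Proof: By assumption
$$B^p=I+(I'+I''\cdot H(p))\,\alpha^{-1}+\cdots,$$
where $I,I',I_i''\in\mathbf k[[e^t]]$ are independent of $p$ and have constant terms $1,0,0$. As in [14], put
$$f=-\alpha\log I-I'/I,\qquad g=-I''/I.$$
Define a series $\tilde B$ by $\tilde B(t+g)=e^{f/\alpha}B(t)$, that is,
$$\tilde B^p(t+g)=e^{(f+H(p)\cdot g)/\alpha}\,B^p(t).\tag{4.1}$$
The choice of $f$ and $g$ makes $\deg_\alpha(\tilde B^p-1)\le-2$.

The substitution $t\mapsto t+g$ is invertible and does not involve $\alpha$. So (4.1) shows that $\tilde B$ satisfies (L). By (2.1), the exponential factors in (4.1) for $p$ and for $q$ have ratio $e^{d_w\cdot g}$ at $\alpha=w$. This turns $e^{d_w\cdot t}$ into $e^{d_w\cdot(t+g)}$, so $\tilde B$ satisfies (R) with the same type.

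Suppose that $\tilde B\ne A$. Take $d$ with $\sum d_i$ minimal such that, for some $p$, the coefficient $\Delta$ of $e^{d\cdot t}$ in $\tilde B^p-A^p$ is nonzero. By (R), residues in degree $d$ are determined by lower degrees, so $\Delta$ has no nonzero pole. By minimality, $\Delta$ is also the coefficient of $e^{d\cdot t}$ in $\log\tilde B^p-\log A^p$. So by (L), $\alpha\Delta$ is a polynomial. Its degree is at most $-1$, hence $\Delta=0$, a contradiction. $\square$

### 4.2. From Euler data to tame series

**Lemma 4.2.** *Let $G=\sum G_de^{d\cdot t}$ with $G_d\in\mathbf k(\alpha)$ and $G_0=1$. Then $\alpha\log G$ is regular at $\alpha=0$ if and only if the sums*
$$\sum_{r\preceq d}\bar G_r\,G_{d-r}\,(r\alpha)^k\tag{4.2}$$
*are regular there, for all $d$ and all multi-indices $k$.*

Proof: Up to factorials, these sums are the coefficients of $\bar G(t+\alpha\zeta)\,G(t)$. This product has constant term $1$, so it is regular if and only if its logarithm is. If $\log G=\sum_{d\ne0}l_de^{d\cdot t}$, that logarithm is
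$$\sum_{d\neq0}\big(l_d+\bar l_d\,e^{\alpha\,d\cdot\zeta}\big)e^{d\cdot t}.$$
It is regular if and only if all $l_d+\bar l_d$ and $\alpha\bar l_d$ are. This holds exactly when each $l_d$ has at most a simple pole. $\square$

**Corollary 4.3.** *Let $\pi_d\in\mathbf k(\alpha)$ satisfy $\pi_0=1$ and $\bar\pi_r\pi_{d-r}=\phi_d(r\alpha,\alpha)$ for all $r\preceq d$, where $\phi_d\in\mathbf k[[y_1,\dots,y_m,\alpha]]$. If $\alpha\log\sum G_de^{d\cdot t}$ is regular at $0$, then so is $\alpha\log\sum\pi_dG_de^{d\cdot t}$.*

Proof: Expanding $\phi_d$ writes each new sum (4.2) as an $\alpha$-adically convergent combination of the old ones, with coefficients in $\mathbf k[[\alpha]]$. $\square$

**Lemma 4.4.** *Let $O$ be tame of type $c^0$ with $O_0=1$, and let $P$ be Euler data satisfying (2.4). Then $B_d=P_d(H,\alpha)O_d$ defines a tame series of the same type as $A$.*

Proof: By (2.2), Corollary 4.3 applies with
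$$\pi_d=P_d(H(p),\alpha)/\Omega(p),\qquad \phi_d=P_d(H(p)+y,\alpha)/\Omega(p)\quad(d\neq0).$$
This gives (L).

For $d_w\preceq d$, equations (2.1) and (2.2) give
$$P_d(H(p),w)=P_d(H(q)+d_ww,\,w)=P_{d_w}(H(q),-w)\cdot\frac{P_{d-d_w}(H(q),w)}{\Omega(q)}.$$
The case $d=d_w$, together with (2.4), shows that the first factor on the right is $b_w$. Multiply by $\operatorname{Res}_wO_d(p)=c^0_{p,w}\,O_{d-d_w}(q)|_{\alpha=w}$ and divide by $\Omega(p)$. The result is (R) in degree $d$. For all other $d$, both sides of (R) vanish. $\square$

Under $(*)$ and $(**)$, each $\Omega^{-1}B_d$ has order $0$. So Lemma 4.4 and Theorem 4.1 give

**Theorem 4.5.** *For $P$ as in Theorem 2.2, equation (2.5) holds whenever $O$ is tame of type $c^0$, has $O_0=1$, and satisfies $(**)$.*

Proof of Theorem 2.2(a): By Theorem 3.2, we need only check $(**)$ for $\mathbf 1$. The virtual dimension of $M_{0,1}(d,X)$ is $\dim X+\langle c_1(X),d\rangle-2$. So the coefficient of $\alpha^{-\langle c_1(X),d\rangle-j}$ in $\mathbf 1_d$ lies in $A^j_T(X)$. It is therefore zero for $j<0$, constant for $j=0$, and an affine function of $H$ for $j=1$. $\square$

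### 4.3. From Euler series to tame series

**Lemma 4.6.** *Assume* (V). *Let $B$ be an Euler series with $B_0=\Omega$ which satisfies* (P) *and is linked to $A$. Then $B$ is tame of the same type as $A$.*

Proof: Condition (2.3) says that, for every polynomial $\phi(\kappa)$, the sum
$$\sum_{o\in X^T}\ \sum_{r\preceq d}\frac{\bar B_r(o)\,B_{d-r}(o)}{\Omega(o)\,\epsilon_o}\;\phi(H(o)+r\alpha)$$
is a polynomial in $\alpha$. Fix $p$ and a value $\gamma$ of $\alpha$. Multiply $\phi$ by a polynomial which is $1$ to high order at $H(p)$, and $0$ to high order at all the points $H(o)+r\gamma$ different from $H(p)$. We conclude that the part of the sum with
$$H(o)+r\gamma=H(p)\tag{4.3}$$
is by itself regular at $\alpha=\gamma$.

For $\gamma=0$, (4.3) means $o=p$. Taking $\phi=(\kappa-H(p))^k$ and applying Lemma 4.2 gives (L).

Now let $\gamma\ne0$ and $\phi=1$. By (P) we need only consider $\gamma=\lambda/\delta$, where $\lambda$ is the weight of a balloon $pq$ and $\delta\in\mathbf C^\times$. By (V), the only possible solutions $(o,r)$ of (4.3) are $(p,0)$ and $(q,d')$, where $d'=\delta[pq]$. So $B_d(p)$ is regular at $\gamma$ unless $d'\preceq d$. In particular, at no fixed point is there a pole at a negative multiple of a tangent weight.

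Suppose that $d'\preceq d$. Then $\delta>0$, so $\gamma$ is a negative multiple of the weight $-\lambda$ at $q$, and $B_{d-d'}(q)$ is regular at $\gamma$. We also know that
$$\frac{B_d(p)}{\epsilon_p}+\frac{\bar B_{d'}(q)}{\epsilon_q}\cdot\frac{B_{d-d'}(q)}{\Omega(q)}$$
is regular at $\gamma$. Using the case $d=d'$ to eliminate $\bar B_{d'}(q)$, we find that
$$B_d(p)-B_{d'}(p)\,\frac{B_{d-d'}(q)}{\Omega(q)}$$
is regular at $\gamma$.

By linking, we may replace $B_{d'}(p)$ here by $A_{d'}(p)$. By Theorem 3.2, this function is regular at $\gamma$ if $\gamma\notin\Sigma_p$, and otherwise has polar part $\Omega(p)c_{p,\gamma}/(\alpha-\gamma)$. This gives (R). $\square$

Proof of Theorem 2.2(b): By (2.2),
$$\Omega^{-1}\bar B_rB_{d-r}=P_d(H+r\alpha,\alpha)\,\bar O_rO_{d-r}.$$
So for $d\ne0$, applying $P_d(\partial_\zeta,\alpha)$ to (2.3) for $O$ gives (2.3) for $B$. The case $d=0$ is trivial.

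Let $d=\delta[pq]$ and $w=\lambda/\delta$. Since $O$ is linked to $\mathbf 1$, the function $B_d(p)$ has the same polar part at $w$ as $P_d(H(p),\alpha)\mathbf 1_d(p)$. By Theorem 3.2 and (2.4), this polar part is $b_wc^0_{p,w}/(\alpha-w)$ if $\delta$ is an integer, and zero otherwise. The same is true of $A_d(p)$, so $B$ is linked to $A$.

Lemma 4.6 shows that $B$ is tame of the same type as $A$. By $(*)$ and $(**)$, Theorem 4.1 applies. $\square$

**Remark 4.7.** On a toric manifold the fixed points correspond to the vertices of the moment polytope, so (V) holds. Condition (P) holds there for every Euler series. Indeed, a pole $\gamma\ne0$ requires a solution of (4.3) with $r\ne0$, hence with $o\neq p$. Take an invariant prime divisor $D$ containing $p$ but not $o$. Then $\langle D,r\rangle\gamma=D(p)$, which is a weight of $T_pX$.

## 5. Applications

Put
$$[y]_n=\prod_{k=1}^n(y-k\alpha)\quad(n\ge0),\qquad [y]_n=\prod_{k=0}^{-n-1}(y+k\alpha)^{-1}\quad(n<0).$$
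Comparing factors, we have for all integers $n,j$
$$[y]_n=[y]_j\,[y-j\alpha]_{n-j},\tag{5.1}$$
$$y\,\overline{[y]_j}\,[y]_{n-j}=(y+j\alpha)\,[y+j\alpha]_n.\tag{5.2}$$

Let $h$ be the cover $F_w$, and let $L$ be a line bundle with $y=c_1(L)(p)$ and $n=\langle c_1(L),d_w\rangle$. The monomial bases show that $H^0(h^*L)$ has the weights $y-kw$ for $0\le k\le n$, and that $H^1(h^*L)$ has the weights $y+kw$ for $0<k<-n$. In other words:

(W) The weights of $H^0(h^*L)-H^1(h^*L)$ are the linear factors of $y[y]_n$ at $\alpha=w$, with factors in the denominator counted negatively.

### 5.1. Linking values

Let $b$ be the Chern polynomial, so that $b(L)=x+c_1(L)$, or the Euler class, for which $x=0$. Suppose that $V$ has a *splitting type* in the sense of [14]. This means that there are line bundles $L_i^+,L_j^-$ such that:

- $V^\pm\cong\bigoplus L^\pm_i$ on each balloon;
- $\Omega=\prod b(L_i^+)/\prod b(L_j^-)$;
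- for $d\ne0$ the degrees $n_i^\pm=\langle c_1(L_i^\pm),d\rangle$ satisfy $n_i^+\ge0>n_j^-$.

Let $\ell_i^\pm(\kappa)$ be the affine function with $\ell_i^\pm(H)=b(L_i^\pm)$, and put
$$P_d=\frac{\prod_i\ell_i^+\,[\ell_i^+]_{n_i^+}}{\prod_j\ell_j^-\,[\ell_j^-]_{n_j^-}}.\tag{5.3}$$

**Corollary 5.1.** *If $c_1(V^+)-c_1(V^-)\le c_1(X)$ on $\mathcal S$, then Theorems 2.2 and 4.5 apply to (5.3).*

Proof: For $d\ne0$, $P_d$ is a polynomial. Identity (5.2) gives (2.2), and (W) gives (2.4). Finally, $\Omega^{-1}P_d(H,\alpha)$ is a homogeneous polynomial in $\alpha$ and the $\ell_i^\pm(H)$, of degree $\langle c_1(V^+)-c_1(V^-),d\rangle$. This gives $(*)$. $\square$

### 5.2. Toric manifolds

Let $X$ be toric, with invariant prime divisors $D_a$. The nonzero $D_a(p)$ are the weights of $T_pX$. Put
$$O_d=\prod_a[D_a]^{-1}_{\langle D_a,d\rangle}.\tag{5.4}$$
Note that $[0]_n^{-1}$ equals $1/\big(n!(-\alpha)^n\big)$ for $n\ge0$, and $0$ for $n<0$.

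**Theorem 5.2.** *The series (5.4) is tame of type $c^0$ and satisfies $(**)$. Hence (2.5) holds with this $O$, for any $P$ as in Theorem 2.2.*

Proof: Since $\sum D_a=c_1(X)$, the class $O_d$ is homogeneous of degree $-\langle c_1(X),d\rangle$ in $\alpha$ and the $D_a$. Expanding in the $D_a/\alpha$ gives $(**)$.

*Condition* (L). The divisors not containing $p$ form a basis of $\operatorname{Pic}X$, in which nef classes have nonnegative coordinates. So the dual basis $\beta_a$ lies in $\mathcal S$, and $O_d(p)=0$ for $d\notin\mathcal S$. The factors of (5.4) from these divisors alone give the series
$$\exp\Big(-\sum_ae^{\beta_a\cdot t}/\alpha\Big),$$
whose logarithm has a simple pole. Each remaining factor has $y=D_a(p)\ne0$. By (5.2),
$$\overline{[y]_j}^{\,-1}[y]_{n-j}^{-1}=\frac{y}{(y+j\alpha)\,[y+j\alpha]_n},$$
which for fixed $n$ is a power series in $j\alpha$ and $\alpha$. So Corollary 4.3 gives (L).

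*Condition* (R). The nonzero poles of $O_d(p)$ are visibly simple and lie in $\Sigma_p$. Fix $w\in\Sigma_p$ and put $n_a=\langle D_a,d_w\rangle$, so that $D_a(p)-n_aw=D_a(q)$. By (5.1),
$$O_d(p)=O_{d_w}(p)\prod_a[D_a(p)-n_a\alpha]^{-1}_{\langle D_a,d-d_w\rangle}.$$
Since $w\notin\Sigma_q$, the product is regular at $\alpha=w$, with value $O_{d-d_w}(q)|_{\alpha=w}$. So (R) holds with coefficient $\operatorname{Res}_wO_{d_w}(p)$.

*The type.* Let $\chi=H^0(h^*TX)-H^1(h^*TX)$ for the cover $F_w$. The Euler sequence
$$0\to\mathcal O^m\to\bigoplus_a\mathcal O(D_a)\to TX\to0$$
and (W) show that the weights of $\chi-T_pX$ are the linear factors of $\prod_a[D_a(p)]_{n_a}$ at $\alpha=w$.

Exactly one of these factors vanishes. It is $\lambda-\delta\alpha$, from the divisor transverse to $pq$ at $p$, which has $n_a=\delta$. (If $D_a(p)=0$, then $pq\not\subset D_a$, so $n_a\ge0$ and no zero factor arises.) The moving part of $\chi$ consists of $N_w$ and the automorphism of weight $-w$. Therefore
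$$-\delta\operatorname{Res}_wO_{d_w}(p)=\frac{\epsilon_p}{-w\,e_T(N_w)},$$
and the residue is $c^0_{p,w}$. The last assertion of the theorem follows from Theorem 4.5. $\square$

### 5.3. Intersection numbers

Suppose that the degree of $b(V_d)$ equals the virtual dimension of $M_{0,0}(d,X)$, and pass to the nonequivariant limit. Only the part $\alpha^{-3}(-\psi-ev^*H\cdot t)$ of $e^{-ev^*H\cdot t/\alpha}/\big(\alpha(\alpha+\psi)\big)$ then pairs nontrivially with $b(V_d)$ on $M_{0,1}(d,X)$. The dilaton and divisor equations say that $\psi$ and $ev^*H$ integrate to $-2$ and $d$ along the forgetful map. Thus
$$\int_Xe^{-H\cdot t/\alpha}A_d=\alpha^{-3}(2-d\cdot t)K_d.\tag{5.5}$$

**Corollary 5.3.** *Let $X$ be toric and $b$ the Euler class. Let $V$ be a sum of $\dim X-3$ nef line bundles with $c_1(V)=c_1(X)$. Define $B$ by (5.3) and (5.4), take $f,g$ from the proof of Theorem 4.1, and put $\tilde t=t+g$. Then in the nonequivariant limit*
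$$\int_X\Big(e^{f/\alpha}B(t)-e^{-H\cdot\tilde t/\alpha}\,\Omega\Big)=\alpha^{-3}\Big(2\Phi(\tilde t)-\sum_i\tilde t_i\frac{\partial\Phi}{\partial\tilde t_i}\Big).$$

Proof: Take the smallest $\mathcal S$, and linearize the line bundles with nonzero weights at all fixed points. Corollary 5.1 and Theorem 5.2 give (2.5). Expanded in $\alpha^{-1}$, the classes $\Omega^{-1}B_d$ have coefficients that are polynomials in divisor classes. So $B$, $f$ and $g$ have nonequivariant limits. Now integrate (2.5) over $X$ and use (5.5). $\square$
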